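\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Lifetime of negative energies and the Penrose process\\
outside of the static limit in cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Particles with negative energy are studied in expanding Friedmann models
that obey the null energy condition. The exact maximal lifetime of such a
state is found: the energy of a free particle ceases to be negative no later
than light sent from the particle reaches the static limit. Once any product
of a decay is inside the static limit, the total energy of the products left
outside is proved to be nonnegative, whatever further decays and collisions
they undergo. So the Penrose process can be seen to begin but, in contrast to
the case of a rotating black hole, it cannot be completed.
\end{abstract}

\noindent PACS numbers: 04.20.-q, 98.80.Jk

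%%%% *****************************************************************
\section{Introduction}
\label{secI}

A rotating black hole can give up energy because particles in its ergosphere
may have negative energy~\cite{Penrose69,PenroseFloyd71}. Let a body decay
into fragments of total energy $E_{\rm tot}$. Denote by $E_{\rm in}$ the
energy of the fragments that are on the observer's side of the static limit,
and by $E_{\rm out}$ the energy of those beyond it. Then
\begin{equation}
E_{\rm in}=E_{\rm tot}-E_{\rm out}>E_{\rm tot}
\quad\Longleftrightarrow\quad E_{\rm out}<0 .
\label{gain}
\end{equation}
So the creation of a negative energy is only the first half of the Penrose
process. We call the process completed if $E_{\rm out}$ is negative at a time
when some fragments have reached the observer's side. In a stationary metric
a free fragment keeps its negative energy and cannot cross the static limit.
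This is used in rotating frames~\cite{GP19} and in rotating space-times
without a horizon~\cite{Huang26}. In a time-dependent metric there is no such
guarantee.

Grib and Pavlov~\cite{GP20a} showed that, in the rest frame of an observer in
the flat expanding Universe, the Hubble sphere is a static limit with negative
energies beyond it. These states are hidden from the observer in de Sitter
space and can be visible for power-law expansion. The energy in question is
the one defined by the Kodama vector~\cite{Kodama80}, and
Hayward~\cite{Hayward98} had noted that its ergoregions are the trapped
regions. Open and closed models were added in Ref.~\cite{GP20b}, where it was
remarked that nonconservation of the energy leaves the Penrose effect unclear.
In Refs.~\cite{GP23a,GP23b} the question of an energy gain was answered for a
two-body decay in the Milne universe, which is a part of Minkowski space. There
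the fragment with negative energy reaches the observer first, with positive
energy, and nothing is gained. Extraction is also known to fail in the
cosmological ergoregion of the stationary Kerr--de Sitter
metric~\cite{Bhatt18}.

In this paper the question is answered for an arbitrary law of expansion
allowed by the null energy condition and for an arbitrary sequence of decays
and collisions. We find the exact maximal lifetime of a negative energy state
and prove that the process cannot be completed. We also show that the condition
on the expansion cannot be dropped. The flat model is treated first, and the
extension to curved models is given in Sec.~\ref{secK}.

%%%% *****************************************************************
\section{Change of the Particle Energy in Expanding Universe}
\label{secE}

Put $c=1$ and write the flat Friedmann metric as
\begin{equation}
ds^2=dt^2-a^2\left(dr^2+r^2d\Omega^2\right)
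=a^2\left(d\eta^2-dr^2-r^2d\Omega^2\right).
\label{metric}
\end{equation}
The scale factor $a(t)$ is twice continuously differentiable, $h=\dot a/a>0$,
and the observer is at $r=0$. As in Ref.~\cite{GP20a}, the energy is the
momentum conjugate to $t$ at fixed distance $D=ar$. The generator of this time
translation and the energy are
\begin{equation}
K=\partial_t-hr\,\partial_r ,\qquad
E=K^ip_i=\varepsilon+hD\,p_\parallel .
\label{E}
\end{equation}
Here $\varepsilon=\sqrt{m^2+p^2}$ and $\mathbf p$ are the energy and momentum
relative to the background matter, $p=|\mathbf p|$, and $p_\parallel$ is the
outward radial component of $\mathbf p$. The mass $m$ may be zero. The static
limit is $D_s=1/h$, and $E<0$ is possible only for $D>D_s$.

Our only further assumption on the expansion is
\begin{equation}
\dot h\le 0,\qquad\text{that is,}\qquad \dot D_s\ge0 .
\label{nec}
\end{equation}
Einstein's equations give $\dot h=-4\pi G(\rho+P)$, where $\rho$ and $P$ are
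the density and pressure of the background. So (\ref{nec}) is the null energy
condition. It holds for any mixture of dust, radiation and a cosmological
constant.

In free motion the vector $a\mathbf p$ is constant and
$\dot{\mathbf r}=\mathbf p/(a\varepsilon)$. Since
$Dp_\parallel=\mathbf r\cdot a\mathbf p$, one has
\begin{equation}
\dot p=-hp,\qquad
\dot\varepsilon=-h\,\frac{p^2}{\varepsilon},\qquad
\frac{d}{dt}\left(Dp_\parallel\right)=\frac{p^2}{\varepsilon}.
\label{motion}
\end{equation}
Differentiating $E$ and $D_sE=\varepsilon/h+Dp_\parallel$, one obtains
\begin{equation}
\dot E=\dot h\,Dp_\parallel ,\qquad
\frac{d}{dt}\left(D_sE\right)=\varepsilon\,\dot D_s\ge0 .
\label{law}
\end{equation}
Thus the energy of a free particle changes sign at most once, and only from
negative to positive.

%%%% *****************************************************************
\section{Lifetime of States with Negative Energy}
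\label{secL}

The sum $\eta+r$ is constant on ingoing radial light rays and does not decrease
along any world line. Its value on the static limit $r=D_s/a=1/\dot a$ is
\begin{equation}
u(t)=\eta+\frac{1}{\dot a},\qquad \dot u=\frac{\dot D_s}{a}\ge0 .
\label{u}
\end{equation}
Fix a time $t_0$, and for $t\le t_0$ put $\delta=u(t_0)-\eta>0$. A signal from
the event $(t,r)$ can be in the ball $D\le D_s$ at the time $t_0$ if and only if
\begin{equation}
r\le\delta .
\label{acc}
\end{equation}
We call such events \emph{accessible at $t_0$}. They include all events that
the observer can have seen by $t_0$. By (\ref{u}) they also include all events
on or inside the static limit at times $t\le t_0$.

Consider the vector field
\begin{equation}
\xi=\delta\,\partial_\eta-r\,\partial_r ,\qquad
\xi^ip_i=a\left(\delta\,\varepsilon+r\,p_\parallel\right).
\label{xi}
\end{equation}
Up to sign, it generates dilatations of the Minkowski metric in (\ref{metric})
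about the point $\eta=u(t_0)$, $r=0$. The use of dilatations in energy
estimates goes back to Morawetz~\cite{Morawetz61}. With our choice of the
center, $\xi$ has three properties.

First, $\xi$ is future-directed and timelike for $r<\delta$, and
future-directed and null on the cone $r=\delta$. Hence $\xi^ip_i\ge0$ at every
accessible event.

Second, at $t=t_0$ one has $\delta=1/\dot a$, so that for all $r$
\begin{equation}
\xi=D_sK,\qquad \xi^ip_i=D_sE\qquad (t=t_0).
\label{match}
\end{equation}

Third, the Lie derivative along $\xi$ multiplies the Minkowski metric by $-2$
and the factor $a^2$ by $2\dot a\delta$. Therefore
\begin{equation}
\nabla_i\xi_j+\nabla_j\xi_i=2\psi\,g_{ij},\qquad
\psi=\dot a\,\delta-1=\dot a\,\bigl[u(t_0)-u(t)\bigr]\ge0 .
\label{ckv}
\end{equation}
On a geodesic with $p^i=dx^i/d\lambda$ this gives
\begin{equation}
\frac{d}{d\lambda}\left(\xi^ip_i\right)=\psi\,m^2\ge0
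\qquad (t\le t_0).
\label{mono}
\end{equation}
Together the three properties show that \emph{a free particle which has passed
through an event accessible at $t_0$ has $E(t_0)\ge0$.}

Now take an event $(t_1,r_1)$ outside the static limit. Light sent from it
towards the observer meets the static limit at the first time $t_*$ for which
\begin{equation}
u(t_*)=\eta_1+r_1 .
\label{tstar}
\end{equation}
If there is no such time, put $t_*=\infty$. The event is accessible at every
$t_0\ge t_*$. On the other hand, for the ingoing radial photon itself
(\ref{E}) gives
\begin{equation}
D_sE=ap\,\bigl[u(t)-\eta_1-r_1\bigr],
\label{photon}
\end{equation}
which is negative for $t_1\le t<t_*$. We arrive at the following result.
\emph{Every free particle passing through the event $(t_1,r_1)$, whatever its
mass and momentum, has $E(t)\ge0$ for all $t\ge t_*$. No earlier time has this
property.}

Suppose that the observer sees the event at the time $t_{\rm obs}$. Then
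$\eta_1+r_1=\eta_{\rm obs}<u(t_{\rm obs})$, so $t_*<t_{\rm obs}$. A negative
energy state of a free particle has therefore always ended before it is seen.

One can also say how large the energy has become by then. Since
$r_1=\int_{t_1}^{t_{\rm obs}}dt/a$ and $ap$ is constant, the initial value of
$Dp_\parallel$ is at least $-\int_{t_1}^{t_{\rm obs}}p\,dt$. Using
(\ref{motion}), $p\le\varepsilon$ and $h(t_{\rm obs})\le h(t)$, we find
\begin{align}
E(t_{\rm obs})
&\ge\varepsilon(t_{\rm obs})-h(t_{\rm obs})
\int_{t_1}^{t_{\rm obs}}\Bigl(p-\frac{p^2}{\varepsilon}\Bigr)dt
\nonumber\\
&\ge\varepsilon(t_{\rm obs})
+\int_{t_1}^{t_{\rm obs}}\left(\dot p-\dot\varepsilon\right)dt
=\varepsilon(t_1)-\frac{z}{1+z}\,p(t_1)>0 ,
\label{zbound}
\end{align}
where $1+z=a(t_{\rm obs})/a(t_1)$ gives the cosmological redshift of the event.
The bound is attained by ingoing radial photons in every model, and by ingoing
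radial particles of any mass when $h$ is constant.

Let the expansion last forever, and let $L_H=a(t)\int_t^\infty dt'/a(t')$ be
the radius of the event horizon. An event with $D<L_H$ is eventually seen, so
its $t_*$ is finite. From (\ref{nec}) one has $a(t')\le a(t)e^{h(t)(t'-t)}$ for
$t'\ge t$. This gives the known inequality $L_H\ge D_s$, or
$u(t)\le\eta(\infty)$. For an event with $D>L_H$ one has
$\eta_1+r_1>\eta(\infty)$, so (\ref{photon}) is negative at all later times.
Hence \emph{the event horizon is exactly the boundary of the region in which a
free particle can have permanently negative energy.} The analogy with the
nonrotating black hole, drawn in Ref.~\cite{GP20a} for de Sitter space, holds
in this form for all models satisfying (\ref{nec}).

As a special case take $a=a_0t^\alpha$ with $0<\alpha<1$, and count $\eta$ from
$t=0$. Then $u=\eta/\alpha$, and all the negative energy states of free
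particles seen at $t_{\rm obs}$ have ended by
\begin{equation}
t_*=\alpha^{1/(1-\alpha)}\,t_{\rm obs}<t_{\rm obs}/e .
\label{power}
\end{equation}
This is $t_{\rm obs}/4$ for radiation and $8t_{\rm obs}/27$ for dust. In
general $\dot D=hD-1$ on the past light cone of the observer, so $t_*$ is the
familiar epoch at which this cone is widest~\cite{Ellis93}.

%%%% *****************************************************************
\section{Penrose Process in Expanding Universe}
\label{secP}

The lifetime bound alone does not exclude a gain. The fragments may decay or
collide again at events that are not accessible, and create new negative
energies there. So consider any finite system of particles which move freely
between a finite number of decays and collisions, with 4-momentum conserved in
each. Suppose that at some time $t_1<t_0$ all the particles are at events
accessible at $t_0$. Particles may also be emitted, reflected or absorbed by
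any apparatus inside the static limit.

Let $Q(t)$ be the sum of $\xi^ip_i$ over the particles in the region
$r>\delta$. Then $Q(t_1)=0$, and the apparatus is never in this region. Free
motion does not decrease $Q$, by (\ref{mono}). Decays and collisions in the
region do not change $Q$, because it is linear in the momenta. No particle
leaves the region, because $\eta+r$ does not decrease. A particle that enters
it does so at $r=\delta$, where $\xi^ip_i\ge0$. Therefore $Q(t_0)\ge0$. At
$t=t_0$ the region is $D>D_s$, and (\ref{match}) gives
\begin{equation}
E_{\rm out}(t_0)\ge0,\qquad E_{\rm in}(t_0)\le E_{\rm tot}(t_0).
\label{main}
\end{equation}

The same is true for continuous matter. Let its energy-momentum tensor $T^{ij}$
have bounded support for $t_1\le t\le t_0$, be conserved for $r\ge\delta$, and
vanish for $r>\delta$ at $t=t_1$. By (\ref{ckv}),
$\nabla_i(T^{ij}\xi_j)=\psi\,T^i_{\ i}$. On the cone $r=\delta$ one has
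$\xi_i=a^2r\,n_i$, where $n_i=\partial_i(\eta+r)$ is null. Integration over the
region $t_1<t<t_0$, $r>\delta$ gives
\begin{equation}
D_sE_{\rm out}\big|_{t_0}
=\int\limits_{r=\delta}a^6r^3\,T^{ij}n_in_j\,
\sin\theta\,d\theta\,d\varphi\,d\eta
+\int\limits_{r>\delta}\psi\,T^i_{\ i}\sqrt{-g}\,d^4x ,
\label{flux}
\end{equation}
where $E_{\rm out}=\int_{D>D_s}T^{tj}K_j\,dV$. So (\ref{main}) holds whenever
$T^{ij}$ obeys the null energy condition and $T^i_{\ i}\ge0$. This covers the
electromagnetic field, fluids whose pressure lies between zero and one third
of the energy density, and such fluids coupled to the field.

The assumption on the initial state holds in the two cases of interest. It
holds for every $t_0>t_1$ if the matter starts inside the static limit. It also
holds for the products of a decay or collision at any event, as soon as one of
them, or a signal from one of them, is inside the static limit at $t_0$. Thus
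\emph{once any product of a decay or collision is inside the static limit, the
total energy of the products outside is nonnegative. The Penrose process cannot
be completed.}

Condition (\ref{nec}) is needed for this. If $\dot h>0$ at some time, then $u$
decreases on some interval $[t_1,t_0]$. An ingoing radial photon with
$u(t_0)<\eta+r<u(t_1)$ is inside the static limit at $t_1$, and by
(\ref{photon}) it is outside with negative energy at $t_0$. So \emph{the null
energy condition for the background is necessary and sufficient for
(\ref{main}) to hold for all systems of particles that start inside the static
limit.}

Since $E_{\rm tot}$ is not conserved, one may still ask whether a decay can
make it grow faster. Let a body of mass $M$ decay at $t_1$, and let its
products interact only with each other. Put $\mathcal E=\sum\varepsilon$ and
$\boldsymbol\Pi=\sum\mathbf p$, with sums over the products. Both are unchanged
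in decays and collisions, and $a\boldsymbol\Pi$ is constant. By (\ref{motion})
and the Cauchy--Schwarz inequality,
\begin{equation}
\frac{d}{dt}\left(\mathcal E^2-\boldsymbol\Pi^2\right)
=-2h\left(\mathcal E\sum\frac{p^2}{\varepsilon}-\boldsymbol\Pi^2\right)\le0 .
\label{cs}
\end{equation}
Had the body not decayed, its momentum would be $\boldsymbol\Pi(t)$, and
(\ref{cs}) shows that
$\varepsilon_b=\sqrt{M^2+\boldsymbol\Pi^2}\ge\mathcal E$. Let $E_b(t)$ be the
energy (\ref{E}) of this undecayed body. Apply the second equation of
(\ref{law}) to it and to every product. Since $E_b=E_{\rm tot}$ at $t_1$,
\begin{equation}
D_s\left(E_b-E_{\rm tot}\right)\big|_{t_0}
=\int_{t_1}^{t_0}\left(\varepsilon_b-\mathcal E\right)\dot D_s\,dt\ge0 .
\end{equation}
Combining this with (\ref{main}), we obtain
\begin{equation}
E_{\rm in}(t_0)\le E_{\rm tot}(t_0)\le E_b(t_0)
\label{chain}
\end{equation}
at every time $t_0$ at which some product is inside the static limit.
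\emph{The products inside the static limit never have more energy than the
undecayed body would have at the same time.}

The right-hand side is easily bounded, because $Dp_\parallel$ does not decrease
and $\dot E_b=\dot h\,Dp_\parallel$. If the body is receding when it decays
($p_\parallel\ge0$), as is any body thrown by the observer, then
$E_b(t_0)\le E_b(t_1)$. If the body would have hit the observer, then
$E_b(t_0)$ does not exceed the energy with which it would have arrived.

For an example take the radiation model in units with $a=\eta$, and a radial
decay at $\eta=1$, $r=2$, where $hD=2$. Let a body with
$(\varepsilon,p_\parallel)=(5,-2)$ split into a photon $(1,-1)$ and a fragment
$(4,-1)$. Their energies $E$ are $1$, $-1$ and $2$, so this is a Penrose decay.
The observer sees it at $\eta=3$. The velocity of the fragment is
$(1+15\eta^2)^{-1/2}$, whose integral diverges, so the fragment reaches the
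observer. It arrives with an energy between $\sqrt{15}$ and $4$, nearly four
times the energy of the body at the decay. But this is not a gain. The energy
of the photon has been positive since $\eta=3/2$, and the undecayed body would
have arrived with an energy above $\sqrt{21}$.

%%%% *****************************************************************
\section{Open and Closed Models}
\label{secK}

Now let
\begin{equation}
ds^2=a^2\left(d\eta^2-d\chi^2-f^2(\chi)\,d\Omega^2\right),
\end{equation}
with $f=\sin\chi,\ \chi,\ \sinh\chi$ for $k=1,0,-1$, and again $h>0$. In the
closed model we consider matter that stays in the observer's hemisphere
$\chi<\pi/2$.

There are two natural distances $D=aF(\chi)$. One is the proper distance,
$F=\chi$, used in Refs.~\cite{GP20b,GP23a,GP23b}. The other is the areal
radius, $F=f$. In both cases $F''=-\kappa F$ and $F'^2+\kappa F^2=1$, with
$\kappa=0$ and $\kappa=k$ respectively. Put
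\begin{equation}
K=F'\partial_t-hF\,\partial_\chi ,\qquad
E=K^ip_i=F'\varepsilon+\dot aF\,p_\parallel .
\end{equation}
The vector $K$ is the time translation at fixed $D$ multiplied by $F'>0$. For
$F=\chi$ it gives the energy of Ref.~\cite{GP20b}, and for $F=f$ it is the
Kodama vector.

The static limit $\chi_s$ is defined by $F'(\chi_s)=\dot aF(\chi_s)$. For $F=f$
it is the apparent horizon~\cite{Faraoni11}. For $\kappa=-1$ it exists when
$\dot a>1$, that is, when the total density is positive, which we then assume.
Using $(F'/F)'=-1/F^2$ and $F^{-2}(\chi_s)=\dot a^2+\kappa$, one finds
\begin{equation}
u=\eta+\chi_s,\qquad
\dot u=aF^2(\chi_s)\left(\frac{\kappa}{a^2}-\dot h\right).
\end{equation}
So we replace (\ref{nec}) by $\dot h\le\kappa/a^2$. Since
$\dot h=k/a^2-4\pi G(\rho+P)$, this is the null energy condition for $F=f$, and
it follows from that condition for $F=\chi$, $k=-1$.

With $\delta=u(t_0)-\eta$, the accessible events are those with
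$\chi\le\delta$. In place of (\ref{xi}) take
\begin{equation}
\xi=F(\delta)F'(\chi)\,\partial_\eta-F'(\delta)F(\chi)\,\partial_\chi .
\end{equation}
The proof of (\ref{main}) uses $\xi$ only where there is matter with
$\chi\ge\delta$. In the closed model this means
$0<\chi_s\le\delta\le\chi<\pi/2$. On the cone $\chi=\delta$ the vector
$\xi=FF'(\partial_\eta-\partial_\chi)$ is future-directed and null. At $t=t_0$
it equals $D_sK$, where $D_s=aF(\chi_s)$. Its components obey
\[
\partial_\eta\xi^\eta=\partial_\chi\xi^\chi=-F'(\delta)F'(\chi),\qquad
\partial_\chi\xi^\eta=\partial_\eta\xi^\chi ,
\]
and therefore
\begin{equation}
\nabla_i\xi_j\,dx^idx^j=\psi\,ds^2+\sigma\,a^2f^2d\Omega^2,\qquad
\frac{d}{d\lambda}\left(\xi^ip_i\right)=\psi\,m^2+\sigma\,p_\perp^2 ,
\end{equation}
where $p_\perp^2=p^2-p_\parallel^2$ and
\begin{align}
\psi&=F'(\chi)\bigl[\dot aF(\delta)-F'(\delta)\bigr]
=F'(\chi)\,\frac{F(\delta-\chi_s)}{F(\chi_s)},\\
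\sigma&=F'(\delta)\left[F(\chi)\,\frac{f'(\chi)}{f(\chi)}-F'(\chi)\right].
\end{align}
Here $\psi\ge0$, because $\delta-\chi_s=u(t_0)-u(t)\ge0$. For $F=f$ one has
$\sigma=0$, and for $F=\chi$, $k=-1$ one has $\sigma=\chi\coth\chi-1\ge0$.

In these cases the proof of (\ref{main}) for particles applies without change.
For continuous matter with $\sigma\ne0$ one also requires the sum of the two
tangential pressures to be nonnegative, as it is for the electromagnetic field
and the fluids named above. Applied to a single free particle, (\ref{main})
gives $E\ge0$ for $t\ge t_*$, where $u(t_*)=\eta_1+\chi_1$. The ingoing radial
photon again has $E<0$ until $t_*$. So \emph{the exact lifetime bound and the
inequality (\ref{main}) hold for all $k$ with the areal radius, and for
$k\le0$ with the proper distance.} The Milne universe of
Refs.~\cite{GP23a,GP23b} is the case $k=-1$, $F=\chi$, $a=t$.

There remains the closed model with the proper distance, where $\sigma<0$. Here
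the lifetime bound still holds if $\dot h\le0$, as is the case for dust and
radiation. Let $b$ be the arc from a moving particle to the point of its great
circle nearest to the observer, taken positive when the particle is
approaching. Then $\dot b=-p/(a\varepsilon)$, and the right spherical triangle
gives $\tan b=\mu\tan\chi$, where $\mu=-p_\parallel/p$. The first two equations
of (\ref{motion}) hold for any $k$, and they give
\begin{equation}
\frac{d}{dt}\bigl[a(\delta\,\varepsilon-b\,p)\bigr]
=(\dot a\,\delta-1)\,\frac{m^2}{\varepsilon}\ge0 .
\end{equation}
At an accessible event $b\le\chi\le\delta$, so the bracket is nonnegative there
and remains so up to $t_0$. If $\mu\le0$ at $t_0$, then $E>0$ directly. If
$\mu>0$, convexity of the tangent gives $b\ge\mu\chi$, and
$D_sE=a(\delta\,\varepsilon-\mu\chi\,p)\ge0$ at $t_0$. We do not claim
(\ref{main}) for interacting particles in this last case. The estimates
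(\ref{zbound}) and (\ref{chain}) have been derived for $k=0$ only.

All matter has been treated as classical test matter on a given background.
The energy-momentum tensor of a quantum field need not obey the conditions
imposed after (\ref{flux}), so quantum effects at the static limit are not
restricted by these results.

%%%% *****************************************************************
\end{document}
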